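\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[left=2.3cm,top=3.3cm,right=2.3cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\C{{\bf C}}
\def\F{{\bf F}}
\def\PA{{\widehat A}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{theAlph}{Theorem}
\renewcommand{\thetheAlph}{\Alph{theAlph}}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}

\newcommand{\step}[2]{\par\smallskip\noindent{\bf Step #1.} {\em #2}\par\noindent}

\begin{document}

\title{Monodromy and the Albanese degree of rational cohomology tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
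Debarre, Jiang, and Lahoz proved that if a variety of general type and maximal Albanese dimension has holomorphic Euler characteristic zero, the degree of its Albanese morphism is divisible by the square of a prime.
We give a short proof which needs no structure theory for these varieties.
We show that the permutation representation of the monodromy group has no faithful irreducible constituent, and inclusion--exclusion then rules out squarefree degrees.
The same argument gives their bound on the number of simple factors of the Albanese variety and the consequences for rational cohomology tori.
We end with an example of degree $9$ which is not Galois.
\end{abstract}

\maketitle

\section*{Introduction}

How different from a complex torus can a variety be if its rational cohomology ring is that of a torus?
With integral coefficients, and for compact K\"ahler manifolds, Catanese showed that it must be a torus (\cite[Theorem 70]{cat}).
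Debarre, Jiang, and Lahoz \cite{DJL} call a normal compact K\"ahler space $X$ a {\em rational cohomology torus} when the cup product map $\bigwedge^\bullet H^1(X,\Q)\to H^\bullet(X,\Q)$ is bijective, and they found examples which are of general type and have rational singularities.

The desingularizations of these examples have maximal Albanese dimension and $\chi=0$.
Varieties of general type with these two properties were discovered by Ein and Lazarsfeld (\cite[Example 1.13]{el}) and investigated further in \cite{CDJ,CJ}.
The central result of \cite{DJL} is item 1) of the next theorem.

\begin{theAlph}[{\cite[Theorem 3.6, Proposition 3.9]{DJL}}]\label{thm:chi}
Suppose that the smooth projective variety $X$ is of general type, has maximal Albanese dimension, and satisfies $\chi(X,\omega_X)=0$.
Let $d$ be the degree of the Albanese morphism $a_X\colon X\to A_X$ onto its image.
\begin{itemize}
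\item[1)] The integer $d$ is divisible by the square of a prime.
\item[2)] The number of simple factors of $A_X$ is greater than the smallest prime divisor of $d$.
\end{itemize}
\end{theAlph}

For rational cohomology tori, it takes the following form.

\begin{theAlph}[{\cite[Introduction and Corollary 3.8]{DJL}}]\label{thm:rct}
Suppose that $X$ is a projective rational cohomology torus of positive dimension, of general type, with rational singularities.
Then $a_X$ is finite and surjective, and its degree $d$ satisfies {\rm 1)} and {\rm 2)} above.
When $d=p^2$ with $p$ prime, $a_X$ is a Galois cover with group $(\Z/p\Z)^2$.
\end{theAlph}

The proof of Theorem \ref{thm:chi} in \cite{DJL}, which is the only one we know of, reduces by induction to {\em minimal primitive} varieties.
It then shows that these are, up to \'etale covers and birational maps, quotients of products.
This requires the results of \cite{CDJ,CJ}, the description of cohomological support loci as unions of torsion translates of subtori, Viehweg's additivity theorem, and several isotriviality arguments.

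The purpose of this article is to give a proof which uses none of these.
We keep $X$ fixed and consider the monodromy group $G$ of $a_X$, acting on a general fiber $\Omega$ of $X\to a_X(X)$.
All the geometry goes into the following statement.

\begin{theAlph}\label{thm:mon}
Let $f\colon X\to A$ be a generically finite morphism from a smooth projective variety of general type with $\chi(X,\omega_X)=0$ to an abelian variety with $m$ simple factors.
The monodromy group of $f$ has non-trivial normal subgroups $N_1,\dots,N_k$, with $1\le k\le m$, such that each irreducible constituent of the permutation representation $\C^\Omega$ is trivial on at least one $N_j$.
\end{theAlph}

The $N_j$ are generated by inertia groups of branch divisors.
We prove Theorem \ref{thm:mon} in Section \ref{sec:mon}.
Theorem \ref{thm:chi} follows in Section \ref{sec:deg} by counting orbits.

The Hodge-theoretic argument of Section \ref{sec:mon} is the one introduced by Green and Lazarsfeld \cite{gl}, in the form used by Ein and Lazarsfeld to show that $a_X(X)$ is fibered by tori when $\chi=0$ (\cite[Theorem 3]{el}; see also \cite[Theorem 3.1]{CDJ}).
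Nonvanishing is obtained from the Fourier--Mukai transform, as in \cite{hac}.
The principle that summands with Euler characteristic zero are constant in some direction of $A$ is also familiar from the Chen--Jiang decomposition \cite{CJ} and, for perverse sheaves, from \cite{wei} and \cite[Theorem 7.6]{sch}; we do not use these results.
What we add is to apply the argument on the Galois closure, to one irreducible representation at a time, which turns the problem into an elementary one about permutation groups.
The structure theorem for minimal primitive varieties (\cite[Theorem 3.4]{DJL}) is bypassed, not reproved.

Theorem \ref{thm:rct} is deduced in Section \ref{sec:rct}.
Its last assertion is stated in \cite[Theorem 3.7]{DJL} for all varieties as in Theorem \ref{thm:chi}.
The example in Section \ref{sec:exam} shows that it fails in that generality, and Proposition \ref{prop:p2} provides a substitute.

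\subsection*{Notation}
Varieties are complex and irreducible, and ``generically finite'' means generically finite onto the image.
Simple factors are counted with multiplicities.
We write $\PA=\Pic^0(A)$ and view elements of $\Lie(A)$ as constant vector fields on $A$.
If a finite group acts linearly on a vector space or a sheaf $M$ and $V$ is an irreducible representation, $M_V$ is the $V$-isotypic summand of $M$.
References to \cite{DJL} are to the arXiv version of September 2015.

\section{The monodromy group}\label{sec:mon}

In this section, $X$ is a smooth projective variety of dimension $n$ and $f\colon X\to A$ is a generically finite morphism of degree $d$ to an abelian variety.
Besides resolution of singularities and Hodge theory for unitary flat line bundles, we use four classical facts.
\begin{itemize}
\item {\em Generic vanishing:} $H^j(X,\omega_X\otimes f^*P)=0$ for $j>0$ and $P\in\PA$ general (\cite[Theorem 1]{gl}, \cite[Remark 1.6]{el}).
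\item {\em Grauert--Riemenschneider vanishing:} $R^jf_*\omega_X=0$ for $j>0$ (\cite[Theorem 2.1]{ko}).
\item A non-zero coherent sheaf $\cF$ on $A$ satisfies $H^\bullet(A,\cF\otimes P)\ne0$ for some $P\in\PA$, because the Fourier--Mukai transform is an equivalence (\cite[Theorem 2.2]{muk}).
\item A variety of general type has finitely many birational automorphisms (\cite[\S14]{ueno}).
\end{itemize}

\subsection{Branch divisors and vector fields}
Let $Z$ be the normalization of $f(X)$ and let $\overline Y$ be the normalization of $Z$ in a Galois closure of $\C(X)/\C(Z)$.
The Galois group $G$ is the {\em monodromy group} of $f$.
Let $H\subset G$ be the subgroup fixing $\C(X)$.
Then $G$ acts faithfully and transitively on the set $\Omega:=G/H$, which has $d$ elements.
Choose a projective $G$-equivariant desingularization $Y\to\overline Y$ which is an isomorphism over the smooth locus, and let $g\colon Y\to A$ be the induced $G$-invariant morphism.

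By a {\em branch divisor}, we mean a prime divisor $D\subset Z$ over which $\overline Y\to Z$ ramifies.
Given any analytic coordinates $z_1,\dots,z_n$ at a general point of $D$ such that $D=\{z_1=0\}$, the cover is given near a point above it by
\begin{equation}\label{eq:local}
(t,z_2,\dots,z_n)\longmapsto(t^e,z_2,\dots,z_n),\qquad e\ge2.
\end{equation}
The stabilizer of that point in $G$, called an {\em inertia group}, multiplies $t$ by the $e$-th roots of unity.
Let $N_D\ne\{1\}$ be the normal subgroup of $G$ that it generates.

Let $K$ be the identity component of the stabilizer of $f(X)$ in $A$.
It acts on $Z$, and we let $K_D\subset K$ be the identity component of the stabilizer of $D$.
A constant vector field belongs to $\Lie(K)$ exactly when it is tangent to $f(X)$ at general points.
It then defines a vector field on $Z$, and it belongs to $\Lie(K_D)$ exactly when this field is tangent to $D$ at general points.

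\begin{lemm}\label{lem:gt}
If $X$ is of general type, no non-zero $\xi\in\Lie(K)$ belongs to $\Lie(K_D)$ for every branch divisor $D$.
\end{lemm}

\begin{proof}
Under \eqref{eq:local}, the field $z_1\partial/\partial z_1$ lifts to $\frac1e\,t\,\partial/\partial t$.
Hence, if $\xi$ is tangent to all branch divisors, its lift to $\overline Y$ is regular in codimension $1$.
Since $\overline Y$ is normal, the lift is a derivation of $\cO_{\overline Y}$, that is, an element of $\Lie(\Aut(\overline Y))$.
But $Y$ is of general type because $X$ is, so $\Aut(\overline Y)$ is finite and $\xi=0$.
\end{proof}

\subsection{Consequences of $\chi=0$}
We need a standard lemma from generic vanishing theory (compare \cite[\S1]{gl} and \cite[(1.10)]{el}), and we include its proof.

\begin{lemm}\label{lem:sheaf}
Let $\cF$ be a non-zero coherent sheaf on $A$ such that $H^\bullet(A,\cF\otimes Q)=0$ for $Q\in\PA$ general.
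There are $P\in\PA$, integers $i\ge c\ge1$, and a subspace $T\subset H^1(A,\cO_A)$ of codimension $c$, such that $H^i(A,\cF\otimes P)\ne0$ and cup product with any element of $T$ is zero on $H^\bullet(A,\cF\otimes P)$.
\end{lemm}

\begin{proof}
The closed set $\Sigma:=\{Q\in\PA\mid H^\bullet(A,\cF\otimes Q)\neq0\}$ is neither empty nor equal to $\PA$.
Choose a smooth point $P$ of $\Sigma$ near which all the functions $h^j(A,\cF\otimes Q)$ are constant on $\Sigma$.
Let $T\subset H^1(A,\cO_A)$ be the tangent space to $\Sigma$ at $P$ and let $c\ge1$ be its codimension.

Near $P$, the groups $H^\bullet(A,\cF\otimes Q)$ are computed, compatibly with base change, by a bounded complex $L^0\to L^1\to\cdots$ of trivial vector bundles.
After splitting off an exact summand, we may assume that its differentials vanish at $P$, so that $L^j$ has rank $h^j(A,\cF\otimes P)$.
By the choice of $P$, they then vanish along $\Sigma$.
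Their derivative at $P$ in a direction $v$ is the connecting map for the first-order deformation of $\cF\otimes P$ defined by $v$, which is, up to sign, cup product with $v$.
This cup product is therefore zero for $v\in T$.

Now restrict $L^\bullet$ to the local ring $(R,\mathfrak m)$ of a smooth $c$-dimensional germ transverse to $\Sigma$ at $P$.
The cohomology of the resulting complex $L_R^\bullet$ is non-zero by Nakayama's lemma.
It is supported at $\mathfrak m$, so it equals the local hypercohomology $\mathbb H^\bullet_{\mathfrak m}(L_R^\bullet)$.
The latter vanishes in degrees $<c$, because $H^j_{\mathfrak m}(R)=0$ for $j<c$.
Thus $L^i\ne0$ for some $i\ge c$.
\end{proof}

\begin{prop}\label{prop:key}
Assume $\chi(X,\omega_X)=0$ and let $V$ be an irreducible constituent of $\C^\Omega$.
There is a non-zero $\xi\in\Lie(K)$ such that $N_D$ acts trivially on $V$ for every branch divisor $D$ with $\xi\notin\Lie(K_D)$.
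\end{prop}

\begin{proof}
We will realize $V$ in a space of closed forms on $Y$ whose contraction with $\xi$ is zero.

\step{1}{Lemma \ref{lem:sheaf} applies to the sheaf $\cF:=(g_*\omega_Y)_V$.}
This sheaf is non-zero, since the fiber of $g_*\omega_Y$ at a general point of $f(X)$ is the regular representation of $G$.
Grauert--Riemenschneider vanishing gives
\[
H^j(A,\cF\otimes Q)=H^j(Y,\omega_Y\otimes g^*Q)_V\qquad\text{for all }Q\in\PA.
\]
Take $Q$ general.
These groups are zero for $j>0$, by generic vanishing on $Y$.
For $j=0$, recall that a rational $n$-form on $X$ is regular if and only if its pull-back to $Y$ is regular.
Generic vanishing on $X$ therefore gives
\[
\dim H^0(Y,\omega_Y\otimes g^*Q)^H=h^0(X,\omega_X\otimes f^*Q)=\chi(X,\omega_X)=0.
\]
Since $V^H\ne0$ by Frobenius reciprocity, $V$ does not occur in $H^0(Y,\omega_Y\otimes g^*Q)$ either.
Let $P$, $i$, $c$, and $T$ be given by Lemma \ref{lem:sheaf}.

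\step{2}{Construction of $\xi$.}
Endow $P$ with its unitary flat structure.
By Hodge symmetry and Serre duality, the $G$-invariant sesquilinear pairings
\[
H^j(Y,\omega_Y\otimes g^*P)\times H^0(Y,\Omega_Y^{n-j}\otimes g^*P)\longrightarrow\C,\qquad(u,\alpha)\longmapsto\int_Yu\wedge\overline\alpha,
\]
are perfect, and so are their restrictions to the $V$-isotypic summands.
Taking $j=i$, we get
\[
M:=H^0(Y,\Omega_Y^{n-i}\otimes g^*P)_V\ne0.
\]
Set $W:=\overline T\subset H^0(A,\Omega^1_A)$.
For $\eta\in W$, wedge product with $g^*\eta$ is adjoint, up to sign, to cup product with $\overline\eta\in T$.
Taking $j=i-1$, we get
\begin{equation}\label{eq:wedge}
g^*\eta\wedge\alpha=0\qquad\text{for all }\eta\in W,\ \alpha\in M.
\end{equation}

Let $W^\perp\subset\Lie(A)$ be the annihilator of $W$; it has dimension $c$.
At a general point $y\in Y$, the differential of $g$ identifies $T_yY$ with a subspace of $\Lie(A)$.
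The image $W_y$ of $W$ in $T_y^*Y$ satisfies
\[
\dim W_y=n-\dim(T_yY\cap W^\perp)\ge n-c\ge n-i.
\]
By \eqref{eq:wedge}, the value at $y$ of any $\alpha\in M$ is divisible by the wedge product of a basis of $W_y$.
These values have degree $n-i$ and are not all zero, so both inequalities are equalities.
Hence $W^\perp\subset T_yY$, and each $\alpha(y)$ lies in $\bigwedge^{n-i}W_y\otimes P_{g(y)}$.

Choose any non-zero $\xi\in W^\perp$.
We have just shown that $\xi$ is tangent to $f(X)$ at general points, so that $\xi\in\Lie(K)$, and that the contraction of every $\alpha\in M$ with the rational lift of $\xi$ to $Y$ is zero.

\step{3}{The action of inertia.}
Let $D$ be a branch divisor with $\xi\notin\Lie(K_D)$.
At a general point of $D$, the field $\xi$ is transverse to $D$, so we may choose the coordinates in \eqref{eq:local} so that $\xi=\partial/\partial z_1$.
Its lift is $(et^{e-1})^{-1}\partial/\partial t$.
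Trivialize $g^*P$ by pulling back a local flat section of $P$; this trivialization is invariant under the inertia group.

Any $\alpha\in M$ is now a holomorphic form in $t,z_2,\dots,z_n$.
By Step 2, it does not involve $dt$.
It is closed, as is any holomorphic form with unitary flat coefficients on a projective manifold, so its coefficients do not depend on $t$.
Hence $\alpha$ is invariant under the inertia group, locally and therefore on all of $Y$.
Since $M$ is a non-zero sum of copies of $V$, the kernel of $V$ contains the inertia group, and thus contains $N_D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mon}]
We choose branch divisors $D_1,D_2,\dots$ one after the other.
As long as the identity component of $K\cap K_{D_1}\cap\dots\cap K_{D_j}$ is non-zero, Lemma \ref{lem:gt} provides $D_{j+1}$ which makes it strictly smaller, and this removes at least one simple factor.
After $k\le m$ steps, no non-zero $\xi\in\Lie(K)$ belongs to all of $\Lie(K_{D_1}),\dots,\Lie(K_{D_k})$.
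By Proposition \ref{prop:key}, each irreducible constituent of $\C^\Omega$ is then trivial on one of the groups $N_j:=N_{D_j}$.
In particular, $k\ge1$.
\end{proof}

\section{Counting orbits}\label{sec:deg}

It remains to prove a lemma on permutation groups.
For the regular action, the existence of a faithful irreducible constituent is a classical question (see \cite{gas}).
The inequality in the proof of 2) is the counterpart of the rank count in \cite[Proposition 3.9]{DJL}.

\begin{lemm}\label{lem:group}
Let $G$ be a group acting faithfully and transitively on a set $\Omega$ with $d$ elements.
Let $N_1,\dots,N_k$ be non-trivial normal subgroups such that each irreducible constituent of $\C^\Omega$ is trivial on some $N_j$.
\begin{itemize}
\item[1)] The integer $d$ is not squarefree.
\item[2)] If $p$ is the smallest prime divisor of $d$, then $k\ge p+1$.
\end{itemize}
\end{lemm}

\begin{proof}
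Let $H$ be the stabilizer of a point.
For $I\subset\{1,\dots,k\}$, the subgroup $N_I:=\prod_{j\in I}N_j$ is normal, so its orbits all have the same size $d_I=[N_IH:H]$, which divides $d$.
We write $d_j$ for $d_{\{j\}}$.
Since the action is faithful, $d_j>1$.
Moreover,
\begin{equation}\label{eq:div}
d_j\mid d_I\quad\text{for }j\in I,\qquad\text{and}\qquad d_I\ \Big|\ \prod_{j\in I}d_j.
\end{equation}
The second relation follows by induction on $|I|$, because $d_{I\cup\{j\}}/d_I=[N_j:N_j\cap N_IH]$ divides $[N_j:N_j\cap H]=d_j$.

Let $e_j:=|N_j|^{-1}\sum_{\sigma\in N_j}\sigma$, a central idempotent of $\C[G]$.
The product $\prod_{j\in I}e_j$ projects $\C^\Omega$ onto its $N_I$-invariants, so its trace is the number $d/d_I$ of orbits of $N_I$.
The hypothesis says that $\prod_{j=1}^k(1-e_j)$ is zero on $\C^\Omega$.
Taking traces, we obtain
\[
\sum_{I\subset\{1,\dots,k\}}(-1)^{|I|}\,\frac d{d_I}=0.
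\]
Suppose that $d$ is squarefree.
By \eqref{eq:div}, $d_I$ is then the least common multiple of the $d_j$ for $j\in I$.
By inclusion--exclusion, the sum counts the integers in $\{1,\dots,d\}$ which are divisible by no $d_j$.
Since $1$ is such an integer, we have a contradiction.
This proves 1).

The space $\C^\Omega$ is the sum of the subspaces $(\C^\Omega)^{N_j}$, and each of them contains the constants.
Hence
\[
d-1\le\sum_{j=1}^k\Bigl(\frac d{d_j}-1\Bigr)\le k\Bigl(\frac dp-1\Bigr).
\]
For $k\le p$, the right-hand side would be at most $d-p$.
This proves 2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chi}]
Apply Theorem \ref{thm:mon} to $a_X$, and then Lemma \ref{lem:group}.
\end{proof}

\begin{rema}\label{rem:hyp}
The proof works for any generically finite morphism $f\colon X\to A$.
Moreover, the assumption that $X$ is of general type was used only through the conclusion of Lemma \ref{lem:gt}.
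\end{rema}

\section{Rational cohomology tori of general type}\label{sec:rct}

\subsection{Reduction to $\chi=0$}
The link between Theorems \ref{thm:chi} and \ref{thm:rct} is \cite[Propositions 1.4 and 1.17]{DJL}.
We reprove the part that we need, using the Du Bois property as is done there.

\begin{prop}\label{prop:red}
Let $X$ be a projective rational cohomology torus of dimension $n>0$ with rational singularities, and let $\mu\colon X'\to X$ be a desingularization.
Then $a_{X'}=a_X\circ\mu$, the morphism $a_X$ is finite and surjective, $\chi(X',\omega_{X'})=0$, and $p_g(X')=1$.
\end{prop}

\begin{proof}
A rational map from a variety with rational singularities to an abelian variety is a morphism (\cite[Lemma 8.1]{kaw2}).
Hence $a_{X'}$ descends to a morphism $X\to A:=A_{X'}$, which has the universal property of $a_X$.

The composition $H^1(A,\Q)\to H^1(X,\Q)\to H^1(X',\Q)$ is bijective, and the second map is injective because the fibers of $\mu$ are connected.
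So $a_X^*$ is bijective in degree $1$, hence in all degrees.
Looking at the top degree, we see that $\dim(A)=n$.
A curve contracted by $a_X$ would give a non-zero element in the kernel of $H_2(X,\Q)\to H_2(A,\Q)$.
Thus $a_X$ is finite, hence surjective.

Rational singularities are Du Bois (\cite[Theorem S]{kov}), so the maps $H^j(X,\C)\to H^j(X,\cO_X)$ are surjective.
It follows that $H^j(A,\cO_A)\to H^j(X,\cO_X)$ is surjective.
It is also injective, because the trace splits $\cO_A\to a_{X*}\cO_X$.
Therefore $h^j(X',\cO_{X'})=h^j(X,\cO_X)=\binom nj$, which gives the last two assertions.
\end{proof}

Together with Theorem \ref{thm:chi}, this proves all of Theorem \ref{thm:rct} except the assertion on degree $p^2$.

\subsection{Covers of degree $p^2$}
We first determine the possible monodromy groups.

\begin{prop}\label{prop:p2}
In the situation of Theorem \ref{thm:mon}, assume $\deg(f)=p^2$ with $p$ prime.
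Then $G=\F_p^2\rtimes H$, where the point stabilizer $H$ is a subgroup of $\F_p^\times$ acting by homotheties.
\end{prop}

\begin{proof}
The space $(\C^\Omega)^{N_j}$ depends only on the partition of $\Omega$ into $N_j$-orbits, and it consists of the constants if $N_j$ is transitive.
After discarding some of the $N_j$, we may thus assume that they all have orbits of size $p$ and define distinct partitions.
Lemma \ref{lem:group} still applies and gives $k\ge3$.

For $i\ne j$, the orbits of the normal subgroup $N_i\cap N_j$ have size a proper divisor of $p$, and those of $N_iN_j$ have size greater than $p$.
Hence $N_i\cap N_j=\{1\}$, the groups $N_i$ and $N_j$ commute, and $N_iN_j$ is transitive.
The centralizer of a transitive group acts freely; since $k\ge3$, each $N_j$ acts freely and so has order $p$.

Thus $N:=N_1N_2\simeq\F_p^2$ acts simply transitively.
It is therefore its own centralizer, it contains $N_3$, and $G=N\rtimes H$.
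Finally, $H$ acts faithfully on $N$ and preserves the three distinct lines $N_1$, $N_2$, $N_3$, so it acts by homotheties.
\end{proof}

The condition $p_g=1$ will force $H=\{1\}$, through the next lemma.
The quotient construction in its proof is modeled on \cite[Theorem 13]{kaw1}.

\begin{lemm}\label{lem:prime}
Let $X$ be a smooth projective variety with $p_g(X)=1$ and let $X\to A$ be a surjective generically finite morphism of prime degree $p$ to an abelian variety.
Then $\C(X)/\C(A)$ is Galois.
\end{lemm}

\begin{proof}
The normalization of $A$ in $\C(X)$ is branched along a reduced divisor $\Delta$, possibly empty, and restricts to a connected \'etale cover $U'\to U:=A\smallsetminus\Delta$.
Let $S$ be the identity component of the stabilizer of $\Delta$ in $A$.
The action of the simply connected group $\Lie(S)$ on $U$ by translations lifts to $U'$, and the kernel of $\Lie(S)\to S$ acts by deck transformations.
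If one of them is non-trivial, the cover is Galois, since its degree is prime.

Otherwise, $S$ acts on $U'$, and $U'\to U$ is the pull-back of the \'etale cover $U'/S\to U/S$.
Let $f_1\colon X_1\to B:=A/S$ be a smooth projective model of this cover.
It has degree $p$, so $B\ne0$.
Its branch divisors are the components of $\Delta/S$, whose stabilizer in $B$ is finite, so $f_1$ satisfies the conclusion of Lemma \ref{lem:gt}.
Since $p$ is squarefree, Remark \ref{rem:hyp} gives $\chi(X_1,\omega_{X_1})\ne0$.

Use the trace to write $f_{1*}\omega_{X_1}=\cO_B\oplus\cF$.
By generic vanishing, $H^0(B,\cF\otimes Q)\ne0$ for $Q\in\Pic^0(B)$ general, hence for $Q=\cO_B$ by semicontinuity.
Thus $p_g(X_1)\ge2$.
But $X$ is birational to $X_1\times_BA$, whose canonical bundle is the pull-back of $\omega_{X_1}$.
This contradicts $p_g(X)=1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:rct}]
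Assume $d=p^2$ and apply Proposition \ref{prop:p2} to $a_{X'}$, where $X'$ is a desingularization of $X$.
For a line $\ell\subset\F_p^2$, the subgroup $\ell\rtimes H$ defines a subfield of $\C(X')$ of degree $p$ over $\C(A_X)$.
The geometric genus of a smooth projective model of this field lies between $p_g(A_X)=1$ and $p_g(X')=1$.
By Lemma \ref{lem:prime}, the subgroup $\ell\rtimes H$ is normal in $G$.
Hence $H$ acts trivially on $\F_p^2/\ell$, so $H=\{1\}$.
Since $X$ is normal and $a_X$ is finite, $a_X$ is a Galois cover with group $\F_p^2$.
\end{proof}

\section{A non-Galois example}\label{sec:exam}

Without the assumption $p_g=1$, the group $H$ of Proposition \ref{prop:p2} can be non-trivial.
We obtain an example as a free quotient of one of the fourfolds of \cite[Example 4.1]{DJL}.

\begin{exam}[A fourfold of general type with $\chi=0$ whose Albanese morphism has degree $9$ and is not Galois]
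The fundamental group of a once-punctured elliptic curve is free on two generators, whose commutator is a loop around the puncture.
Sending them to a transposition $\tau$ and to a $3$-cycle defines an $\mathfrak S_3$-cover of the elliptic curve by a smooth projective curve $C$.
The quotient $E:=C/\mathfrak A_3$ is an elliptic curve on which $\tau$ acts as a translation of order $2$, and $C\to E$ is a cyclic triple cover with two branch points.

Identify $\mathfrak A_3$ with $\F_3$ and set
\[
\Gamma:=\{(a,b,a+b,a-b)\mid a,b\in\F_3\}\subset\F_3^4,\qquad X_0:=C^4/\Gamma.
\]
We have $\Gamma^\perp=\Gamma$, and each non-zero element of $\Gamma$ has exactly one zero coordinate.
Thus $C^4\to X_0$ is \'etale in codimension $1$.
At a fixed point, a non-zero element of $\Gamma$ has three eigenvalues which are primitive cube roots of unity, so its age is at least $1$.
By the Reid--Tai criterion, $X_0$ has canonical singularities, hence is of general type.
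Decomposing by characters of $\F_3$, we have
\[
H^\bullet(X_0,\cO_{X_0})=\bigoplus_{\gamma\in\Gamma^\perp}\ \bigotimes_{j=1}^4H^\bullet(C,\cO_C)_{\gamma_j}.
\]
Every summand has a factor $H^\bullet(E,\cO_E)$, and those with $\gamma\ne0$ lie in degrees $\ge3$.
Hence $\chi(X_0,\cO_{X_0})=0$ and $h^1(X_0,\cO_{X_0})=4$.

The involution $\iota:=(\tau,\tau,\tau,\tau)$ normalizes $\Gamma$.
It acts on $E^4$ as a non-zero translation, so it acts freely on $X_0$.
The variety $X:=X_0/\iota$ has a finite morphism of degree $9$ onto the abelian fourfold $A:=E^4/\iota$.
It is of general type, has rational singularities, and satisfies $\chi(X,\cO_X)=0$ and $h^1(X,\cO_X)=4$.

The induced map $A_X\to A$ is thus an isogeny and $a_X$ is surjective.
If $x\in E$ is a branch point, the fiber of $X\to A$ over the image of $(x,x,x,x)$ is a single point.
So this isogeny has degree $1$, and $X\to A$ is the Albanese morphism.

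Finally, $X_0\to A$ is Galois with group $(\F_3^4/\Gamma)\rtimes\langle\iota\rangle$, where $\iota$ acts as $-1$.
The subgroup $\langle\iota\rangle$ is not normal.
The Albanese morphism of a desingularization of $X$ is therefore not birationally Galois, although it becomes so after the \'etale base change $E^4\to A$.
\end{exam}

\end{document}
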